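\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*, leftmargin=2pc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Smoothness for cracked polytopes]{A Short Proof of the Smoothness Criterion for Cracked Polytopes}
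\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Prince's two theorems on cracked polytopes. The first is a criterion for smoothness of the toric variety $Y$ into which Laurent inversion embeds a toric Fano variety $X$. As printed it fails in both directions. We give two-dimensional counterexamples, and prove a corrected equivalence by comparing two lists of facet normals in a common quotient lattice. The second theorem smooths $X$ inside $Y$, with a simple normal crossings anti-canonical divisor. We obtain this smoothing, under the original hypotheses, from one transversality computation.
\end{abstract}
\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

One way to smooth a toric Fano variety is to embed it in a larger toric variety and perturb its equations. This raises two questions: \emph{when is the ambient space smooth, and when do the equations move enough?} Prince \cite{P} addresses both in terms of \emph{cracked polytopes}, and the purpose of this article is to simplify his proofs.

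The embedding comes from \emph{Laurent inversion}, due to Coates, Kasprzyk and Prince \cite{CKP}. Its input is a \emph{scaffolding} $S$ of a Fano polytope $P$, which presents $P$ as the convex hull of polytopes, called \emph{struts}, of nef divisors on a toric variety $Z$. Its output is an embedding $X_P\hookrightarrow Y_S$. The fan $\Sigma$ determined by $Z$ cuts the polar polytope $P^\circ$ into pieces, and these correspond to toric strata of $Y_S$ whose union we call $X_0$. In the complete intersection case $X_0$ is defined by one term of each binomial equation of $X_P$. Related constructions by binomial equations are due to Mavlyutov \cite{Mav}, Doran--Harder \cite{DH} and Petracci \cite{Pet}. Partitions of a polytope are lifted to faces of a larger polyhedron in work of Hu \cite{Hu}.

In \S\ref{sec:cracked} we prove two lemmas on cracked polytopes, and in \S\ref{sec:inversion} we recall Laurent inversion, with proofs. In \S\ref{sec:full} we deduce the following corrected form of \cite[Theorem~1.1]{P}.

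\begin{thm}\label{thm:ambient}
Let $S$ be a scaffolding of a Fano polytope $P$ whose shape $Z$ is smooth and projective. Then $Y_S$ is smooth in a neighbourhood of $X_P\cup X_0$ if and only if $P^\circ$ is cracked along $\Sigma$ and $S$ is strictly full (Definitions~\ref{dfn:cracked} and~\ref{dfn:full}).
\end{thm}

The statement printed in \cite{P}, and repeated in \cite{P2}, has $X_P$ in place of $X_P\cup X_0$ and `full' in place of `strictly full'. We do not prove that statement, because it is false. Each of our two changes is necessary, and each is used tacitly in the original argument.
\begin{enumerate}
\item Fullness asks that each \emph{vertical} face of $P$ lie in a strut. The count of inequalities in \cite[\S4]{P} also needs the face to meet no other strut, redundant ones aside, and this is strict fullness. Without it $Y_S$ can be singular at a point of $X_P$ (Example~\ref{eg:if}).
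\item To deduce that $P^\circ$ is cracked one needs smoothness at every torus fixed point of $X_0$. Smoothness near $X_P$ is not enough (Example~\ref{eg:onlyif}).
\end{enumerate}
Strictly full scaffoldings are full, so the converse as it is applied in \cite[\S4]{P2}, with $Y_S$ smooth, is unaffected.

When $Z$ is a product of $r$ projective spaces, its factors determine divisorial sheaves $L_1,\dots,L_r$ on $Y_S$. In \S\ref{sec:smoothing} we prove the smoothing theorem \cite[Theorem~1.2]{P}, with fullness in its original sense.

\begin{thm}\label{thm:smoothing}
Suppose that $Z$ is a product of $r$ projective spaces, that $P^\circ$ is cracked along $\Sigma$, and that $S$ is full and positive (Definition~\ref{dfn:positive}). Then $X_P$ is the zero scheme of a section of $\bigoplus_{i}L_i$. Both $X_P$ and the zero scheme $X$ of a general section lie in the smooth locus of $Y_S$, and:
\begin{enumerate}
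\item\label{it:smooth} $X$ is a smooth variety, and is a smoothing of $X_P$;
\item\label{it:snc} the sum $D_S$ of the toric divisors attached to struts restricts to a simple normal crossings anti-canonical divisor on $X$.
\end{enumerate}
\end{thm}

The $L_i$ are line bundles on the smooth locus of $Y_S$. The further assertion in \cite{P} that they belong to $\Pic Y_S$ can fail (Example~\ref{eg:cartier}). If $S$ is strictly full, then $X_P$ is a complete intersection even without positivity (Proposition~\ref{pro:ci}).

The only earlier proofs we know are those of \cite{P}. There one first shows that $P$ is reflexive. Its facets are then described as Cayley sums of nef polytopes, by means of an auxiliary fan and a projective space fibration. A count of inequalities, a determinant and an analysis of redundancy complete the proof of the criterion. We use instead that the facet normals of a piece of $P^\circ$, and those of the polytope of $Y_S$, can be read in the same quotient lattice. Both implications follow from this, and all that remains of the Cayley description is Lemma~\ref{lem:simplex}. For Theorem~\ref{thm:smoothing} we keep Prince's observation that, locally, each equation either eliminates a variable or moves freely. Applied to the universal zero locus, as in the usual proof of Bertini's theorem, it gives both conclusions at once and replaces two inductions.

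\subsection*{Conventions}
We write $N\cong\ZZ^n$ and $M$ for dual lattices, and $[k]=\{1,\dots,k\}$. The ground field $\kk$ is algebraically closed of characteristic zero, and we use basic toric geometry \cite{CLS} freely. The lattice polytope $P\subset N_\RR$ is Fano: its vertices are primitive and $0$ is an interior point. The variety $X_P$ is defined by the normal fan of $P^\circ=\{p:\langle w,p\rangle\geq-1\text{ for all }w\in P\}$. Statements from \cite{P,P2,CKP} are quoted from the arXiv versions.

A family of lattice vectors is \emph{basic} if it extends to a basis of the lattice. The tangent cone of a rational polyhedron at a point is \emph{unimodular} if the primitive inner normals of the facets through that point are basic. This property passes to faces and can be tested at vertices. At a vertex it says that the corresponding affine toric chart is smooth.

%----------------------------------------------------------------------
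\section{Cracked polytopes}\label{sec:cracked}
%----------------------------------------------------------------------

Fix a splitting $N=\bar N\oplus N_U$, with dual splitting $M=\bar M\oplus M_U$. Let $Z$ be a smooth projective toric variety with fan $\bar\Sigma$ in $\bar M_\RR$, and let $\Sigma$ consist of the preimages in $M_\RR$ of the cones of $\bar\Sigma$.

\begin{dfn}\label{dfn:cracked}
The \emph{pieces} of $P^\circ$ are the polytopes $P^\circ\cap C$, for $C$ a maximal cone of $\Sigma$. A \emph{corner} is a vertex of a piece. We call $P^\circ$ \emph{cracked along $\Sigma$} if all tangent cones of all pieces are unimodular.
\end{dfn}

For $p\in P^\circ$ let $\tau_p$ be the smallest cone of $\Sigma$ containing $p$, and put
\[
F_p:=\{w\in P:\langle w,p\rangle=-1\},\qquad N_p:=N/(N\cap\tau_p^\perp).
\]
We write $w\equiv_p w'$ when $w-w'\in\tau_p^\perp$. The facets of $P$ are the faces $F_v$ with $v$ a vertex of $P^\circ$, and every such $v$ is a corner.

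Each wall of $C$ cuts out a facet of $P^\circ\cap C$, because $0$ is interior to $P^\circ$. Every other facet is given by $\langle u,-\rangle=-1$ for a vertex $u$ of $P$. For $p\in P^\circ\cap C$, let $W(p,C)\subset F_p$ be the set of normals $u$ of the facets of this second kind through $p$.

\begin{lem}\label{lem:simplex}
If $P^\circ$ is cracked, the elements of $W(p,C)$ form a basic family in $N_p$. The image of $F_p$ in $N_p\otimes\RR$ is the simplex with these vertices, and every lattice point of $F_p$ maps to a vertex.
\end{lem}
\begin{proof}
The normals of the walls of $C$ through $p$ are a basis of $N\cap\tau_p^\perp$. Together with $W(p,C)$ they are basic in $N$, which gives the first claim. Any $w\in F_p$ attains its minimum on $P^\circ\cap C$ at $p$, so it is a non-negative combination of all these normals. Thus $w\equiv_p\sum_{u\in W(p,C)}c_uu$ with $c_u\geq0$, and pairing with $p$ gives $\sum c_u=1$. If $w\in N$ the $c_u$ are integers, so only one is non-zero.
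\end{proof}

\begin{dfn}
Let $P^\circ$ be cracked. A non-empty proper face $E$ of $P$ is \emph{vertical} if, for every facet $F_v\supseteq E$, it maps to a single vertex of the simplex in $N_v\otimes\RR$.
\end{dfn}

In \cite{P2} this is required of just one facet. The next lemma shows in particular that the two definitions agree.

\begin{lem}\label{lem:vertical}
Let $P^\circ$ be cracked and $p\in\partial P^\circ$. The fibre $E$ of $F_p$ over any vertex of the simplex in $N_p\otimes\RR$ is a vertical face.
\end{lem}
\begin{proof}
Certainly $E$ is a face. Let $w,w'$ be vertices of $E$ and let $F_v\supseteq E$ be a facet, so that $w,w'\in F_q$ for all $q\in[p,v]$. It suffices to show that the condition $w\equiv_qw'$ is locally constant along this segment. Take $q'$ near $q$ and a maximal cone $C\ni q'$. Then $\tau_q\subseteq\tau_{q'}\subseteq C$ and $W(q',C)\subseteq W(q,C)$. By Lemma~\ref{lem:simplex} there are $u,u'\in W(q',C)$ congruent to $w,w'$ at $q'$, and hence at $q$. By the same lemma, at either point $w$ and $w'$ are congruent exactly when $u=u'$.
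\end{proof}

%----------------------------------------------------------------------
\section{Laurent inversion}\label{sec:inversion}
%----------------------------------------------------------------------

The constructions in this section come from \cite{CKP} and \cite[\S3]{P}. We do not assume here that $P^\circ$ is cracked.

\begin{dfn}
A \emph{scaffolding} of $P$ with \emph{shape} $Z$ is a finite set $S$ of \emph{struts} $s=(D,\chi)$, with $D$ a torus invariant nef divisor on $Z$ and $\chi\in N_U$. Writing $P_s:=P_D+\chi$ for the translated polytope of sections, we require that $P=\conv\bigcup_sP_s$ and that each vertex of $P$ lie in exactly one $P_s$.
\end{dfn}

Put $\varphi_s(p):=\min_{w\in P_s}\langle w,p\rangle$, so that $P^\circ=\{p:\varphi_s(p)\geq-1\text{ for all }s\}$. Since $D$ is nef and $Z$ is smooth, $P_s$ is a lattice polytope and the concave function $\varphi_s$ is linear on each cone of $\Sigma$.

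Let $b_1,\dots,b_\ell$ be the primitive ray generators of $\bar\Sigma$. Set $\tM:=\ZZ^\ell\oplus M_U$, with dual $\tN$, and let $e_j\in\tN$ be the co-ordinate function $(a,m)\mapsto a_j$. Define $\pi\colon\tM\to M$ and $\rho_s=(-D,\chi)\in\tN$ by
\[
\pi(a,m)=\sum_ja_jb_j+m,\qquad \rho_s(a,m)=\sum_ja_j\varphi_s(b_j)+\varphi_s(m).
\]

\begin{dfn}
The toric variety $Y_S$ is given by the normal fan of
\[
Q_S:=\{e_j\geq0\text{ for all }j\in[\ell],\ \ \rho_s\geq-1\text{ for all }s\in S\}\subset\tM_\RR.
\]
\end{dfn}

As in \cite{P} we take $Q_S$ to be a polytope, although its boundedness is used only in \S\ref{sec:smoothing}.

Each $p\in M_\RR$ is uniquely of the form $\pi(a,m)$ with $a_j>0$ for $b_j\in\tau_p$ and $a_j=0$ otherwise. Call this lift $\iota(p)$. Linearity on cones and concavity give
\[
\rho_s\circ\iota=\varphi_s,\qquad \rho_s\leq\varphi_s\circ\pi\ \text{ on }\{a\geq0\}.
\]
Hence $\iota(P^\circ)\subseteq Q_S$ and $\pi(Q_S)=P^\circ$. Moreover $\iota$ identifies each piece $P^\circ\cap C$ with the face of $Q_S$ on which $e_j=0$ for all $b_j\notin C$. It also identifies their lattices, since $Z$ is smooth. Let $X_0\subset Y_S$ be the union of the closed strata given by these faces.

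For each corner $p$, let $Y_p$ be the affine chart of $Y_S$ at the vertex $\iota(p)$. The union $\Omega$ of these charts is the smallest torus invariant open set containing $X_0$.

\begin{pro}[{\cite[Theorem~5.5]{CKP}}]\label{pro:embedding}
The dual of $\pi$ induces a closed embedding $X_P\to Y_S$. Its image lies in $\Omega$.
\end{pro}
\begin{proof}
Let $v$ be a vertex of $P^\circ$. Since $\pi(Q_S)=P^\circ$, the tangent cone of $Q_S$ at $\iota(v)$ maps onto that of $P^\circ$ at $v$. So we have a toric morphism, under which the preimage of $Y_v$ is the chart of $X_P$ at $v$. A lattice point $m$ of the second cone lifts to the lattice point $(\iota(v+\epsilon m)-\iota(v))/\epsilon$ of the first, for small $\epsilon>0$. Thus the chart at $v$ is a closed subscheme of $Y_v$. The morphism is therefore an immersion, and it is closed as $X_P$ is complete.
\end{proof}

Call a strut \emph{essential} if its inequality defines a facet of $Q_S$. If $P_s$ contains a vertex $w$ of $P$ then $s$ is essential: when $F_p=\{w\}$, the point $(1+\epsilon)\iota(p)$ violates the inequality of $s$ and no other. Deleting the inessential struts therefore leaves a scaffolding of $P$ with the same $Q_S$. For $p\in P^\circ$ put
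\[
S(p):=\{s\text{ essential}:\varphi_s(p)=-1\}=\{s\text{ essential}:P_s\cap F_p\neq\varnothing\}.
\]
Each $e_j$ defines a facet, as one sees near the origin. So the facets of $Q_S$ through $\iota(p)$ have the inner normals
\begin{equation}\label{eq:normals}
e_j\quad(b_j\notin\tau_p),\qquad\qquad\rho_s\quad(s\in S(p)).
\end{equation}

\begin{lem}\label{lem:quotient}
The quotient of $\tN$ by the vectors $e_j$ in \eqref{eq:normals} is $N_p$. For $s\in S(p)$, the image of $\rho_s$ is the class of every point of $P_s\cap F_p$.
\end{lem}
\begin{proof}
The linear extension of $\iota|_{\tau_p}$ identifies the lattice $M\cap\operatorname{span}\tau_p$ with the common kernel of these $e_j$. Dually, the quotient is $N_p$ and $\rho_s$ maps to $\varphi_s|_{\tau_p}$. For $w\in P_s\cap F_p$, the function $w-\varphi_s$ is linear and non-negative on $\tau_p$, and vanishes at the relative interior point $p$. So it vanishes on $\tau_p$.
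\end{proof}

%----------------------------------------------------------------------
\section{Full scaffoldings}\label{sec:full}
%----------------------------------------------------------------------

\begin{dfn}\label{dfn:full}
Let $P^\circ$ be cracked along $\Sigma$. A scaffolding $S$ is \emph{full} if each vertical face lies in some $P_s$. It is \emph{strictly full} if each vertical face meets $P_s$ for only one essential strut $s$.
\end{dfn}

The first notion is \cite[Definition~4.1]{P}; the strut in it is unique and essential, since it contains a vertex of $P$. The second implies the first, because each vertex of the face lies in an essential strut. Inessential struts affect neither notion, and we discard them from now on.

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
The smooth locus of $Y_S$ is open and torus invariant, and $X_P\subset\Omega$. So it contains $X_P\cup X_0$ exactly when $Y_p$ is smooth for every corner $p$.

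Suppose that $P^\circ$ is cracked and $S$ is strictly full, and let $p$ be a corner. For $s\in S(p)$, the face $P_s\cap F_p$ of $P_s$ contains a lattice point. By Lemmas~\ref{lem:quotient} and~\ref{lem:simplex}, $\rho_s$ therefore maps to a vertex of the simplex in $N_p\otimes\RR$. Two struts cannot map to the same vertex, since both would meet the fibre over it, which is vertical by Lemma~\ref{lem:vertical}. Hence the $\rho_s$ form a basic family in $N_p$. The family \eqref{eq:normals} is then basic in $\tN$, and $Y_p$ is smooth.

Conversely, suppose that every $Y_p$ is smooth. Each piece of $P^\circ$ is a face of $Q_S$, and $Q_S$ has unimodular tangent cones at the vertices of this face. So $P^\circ$ is cracked. If two struts $s\neq t$ met a vertical face, contained in a facet $F_v$, then $\rho_s$ and $\rho_t$ would have the same image in $N_v$ by Lemma~\ref{lem:quotient}. The normals \eqref{eq:normals} at $\iota(v)$ would be linearly dependent, contradicting the smoothness of $Y_v$.
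\end{proof}

%----------------------------------------------------------------------
\section{Smoothing complete intersections}\label{sec:smoothing}
%----------------------------------------------------------------------

In this section $Z=\PP^{k_1}\times\dots\times\PP^{k_r}$ and $P^\circ$ is cracked along $\Sigma$. Let $J_i\subseteq[\ell]$ index the rays of the $i$th factor. The indicator vectors $\one_i\in\ZZ^\ell\subseteq\tM$ of the sets $J_i$ form a basis of $\ker\pi$. The integers $l_{i,s}:=-\rho_s(\one_i)\geq0$ are the degrees of the divisor of $s$, so $P_s$ is a translate of the product of dilated standard simplices $\prod_il_{i,s}\Delta_{k_i}$. For a corner $p$ we define the non-empty sets
\[
B_i(p):=\{j\in J_i:b_j\notin\tau_p\}.
\]

Let $H_i$ be the sum of the toric divisors of $Y_S$ with normals $e_j$, $j\in J_i$, and put $L_i:=\cO_{Y_S}(H_i)$. A maximal cone of $\Sigma$ omits one ray from each factor, so $\bigcap_iH_i=X_0$. A cone $\sigma$ of codimension one omits two rays from one factor, say the $i$th, and one ray from each of the others. We call $\fs=\sigma\cap P^\circ$ a \emph{slab of type $i$}, and write $X_\fs\subset Y_S$ for the closed stratum given by $\iota(\fs)$.

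\begin{dfn}\label{dfn:positive}
The scaffolding $S$ is \emph{positive} if, for every $i$ and every slab $\fs$ of type $i$, the linear system $|H_i|$ on $Y_S$ has no basepoint on $X_\fs$.
\end{dfn}

This is the condition in \cite[\S5]{P}, where it is phrased in terms of the restriction of sections to $X_\fs$. We use it in the following form, writing $z^m$ for the character of $m\in\tM$:
\begin{equation}\label{eq:free}
\text{if $S$ is positive and $|B_i(p)|\geq2$, some $z^m\in\Gamma(Y_S,L_i)$ generates $L_i$ on $Y_p$.}
\end{equation}
Indeed, $p$ then lies in a slab of type $i$. As $\Gamma(Y_S,L_i)$ is spanned by characters, one of them generates $L_i$ at the fixed point of $Y_p$. Its divisor of zeros is torus invariant, so it misses all of $Y_p$.

\begin{lem}\label{lem:strict}
A full positive scaffolding is strictly full.
\end{lem}
\begin{proof}
Every vertical face lies in the fibre $E$ of some facet $F_v$ over a vertex of its simplex. By Lemma~\ref{lem:vertical} and fullness, $E\subseteq P_s$ for some $s$. Suppose that $P_t$ meets $E$. By Lemma~\ref{lem:quotient},
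\[
P_t\cap F_v\subseteq E=P_s\cap F_v\qquad\text{and}\qquad\rho_t-\rho_s=\sum_{b_j\notin\tau_v}c_je_j
\]
for some integers $c_j$. If $|B_i(v)|\geq2$, pair the last identity with $\one_i$ and with the vector $m$ of \eqref{eq:free}. This gives $l_{i,s}-l_{i,t}=\sum_{j\in B_i(v)}c_j=0$. Now $P_s\cap F_v$ is a translate of $\prod_il_{i,s}\Delta^{(i)}$, where $\Delta^{(i)}$ is the face of $\Delta_{k_i}$ on which $v$ is least, of dimension $|B_i(v)|-1$. The same holds for $t$. So $P_t\cap F_v$ is a translate of $E$ inside $E$, and equals $E$. Thus $P_s$ and $P_t$ share a vertex of $P$, and $t=s$.
\end{proof}

Let $V:=\bigoplus_i\Gamma(Y_S,L_i)$. For $f\in V$, let $X_f$ be the intersection of the divisors of zeros of the $f_i$. A point lies outside $X_f$ when some $f_i$ generates $L_i$ there, which is an open condition on the point and $f$ together. So $\cX:=\bigcup_fX_f\times\{f\}$ is closed in $Y_S\times V$, and is proper over $V$.

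For $c\in\kk$ define $f^c\in V$ by $f^c_i:=1-cz^{-\one_i}$. Suppose that $S$ is strictly full. By the proof of Theorem~\ref{thm:ambient}, each $Y_p$ is an affine space of dimension $n+r$, with co-ordinates $x_j$, $y_s$ dual to the basis \eqref{eq:normals}. After trivialising $L_i$ on $Y_p$ we have
\begin{equation}\label{eq:binomials}
f^c_i=\prod_{j\in B_i(p)}x_j-c\prod_{s\in S(p)}y_s^{l_{i,s}}.
\end{equation}

\begin{pro}\label{pro:ci}
If $S$ is strictly full, then $X_{f^1}=X_P$ as schemes.
\end{pro}
\begin{proof}
Since $X_{f^0}=X_0\subset\Omega$, properness gives $X_{f^c}\subset\Omega$ for some $c\neq0$. The torus translate $X_{f^1}$ of $X_{f^c}$ then lies in $\Omega$ too. By \eqref{eq:binomials}, its co-ordinate ring on $Y_p$ is a free $\kk[y]$-module, with basis the monomials in $x$ divisible by none of the products $\prod_{j\in B_i(p)}x_j$. The ring therefore injects into its localisation at $\prod_sy_s$. There the $x_j$ are also units, so this localisation is the ring of the torus $\{z^{\one_i}=1\text{ for all }i\}=T_N$. Hence $X_{f^1}$ is the reduced closure of $T_N$, which is $X_P$.
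\end{proof}

We need three standard facts. A morphism of smooth varieties is flat near any point at which the fibre has the expected dimension \cite[Theorem~23.1]{Mat}. In characteristic zero it is smooth over a dense open subset of the target \cite[III.10.7]{Har}. In a flat projective family, $h^0(\cO)$ is upper semicontinuous \cite[III.12.8]{Har}.

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
By Lemma~\ref{lem:strict}, $S$ is strictly full. So $\Omega$ is smooth and $X_P=X_{f^1}$. On $Y_p\times V$, the scheme $\cX$ is cut out by the functions $G_i(\xi,f):=f_i(\xi)$. For each $i$ we choose a vector field $\partial_i$ on $Y_p\times V$. If $B_i(p)=\{j\}$, take $\partial/\partial x_j$. Otherwise, differentiate along $V$ in the direction of the section $z^m\in\Gamma(Y_S,L_i)$ of \eqref{eq:free}. By \eqref{eq:free} and \eqref{eq:binomials}, at every point of $Y_p\times\{f^1\}$,
\[
\partial_iG_i\neq0,\qquad\partial_iG_{i'}=0\quad(i'\neq i),\qquad\partial_iy_s=0\quad(s\in S(p)).
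\]
So the differentials $dG_i$ and $dy_s$ are linearly independent there.

For $T\subseteq S$, let $\cX_T$ be the intersection of $\cX$ with the divisors $\{y_s=0\}$, $s\in T$. Near $X_P\times\{f^1\}$, each $\cX_T$ is thus empty or smooth of dimension $\dim V+n-|T|$. Also $\cX\to V$ is flat there, since $\dim X_P=n$. By properness, there is an open neighbourhood $V'$ of $f^1$ over which $\cX$ lies in $\Omega\times V'$ and has all these properties. We apply generic smoothness to the finitely many maps $\cX_T\to V$ over $V'$. For general $f$, it shows that $X=X_f$ is smooth and $D_S|_X$ has simple normal crossings.

Over $V'$ the family is flat and projective, with the variety $X_P$ as a fibre. So $X$ is non-empty, and it is connected by semicontinuity. This proves (\ref{it:smooth}). Finally, $-K_{Y_S}=D_S+\sum_iH_i$, so adjunction on $\Omega$ gives $-K_X=D_S|_X$. This completes (\ref{it:snc}).
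\end{proof}

%----------------------------------------------------------------------
\section{Examples}
%----------------------------------------------------------------------

We show that each of our departures from the statements in \cite{P} is forced. When $Z=\PP^1\times\PP^1$ we take $b_1,\dots,b_4$ to be $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$.

\begin{eg}[Fullness does not suffice]\label{eg:if}
Let $Z=\PP^1\times\PP^1$, $N_U=0$ and $P=\conv\{(-1,1),(1,1),(0,-1)\}$. Take as struts the segments
\[
P_s=[-1,1]\times\{1\},\qquad P_t=\{0\}\times[-1,1].
\]
The pieces of $P^\circ$ are $\conv\{0,(1,0),(0,-1)\}$, $\conv\{0,(1,0),(2,1),(0,1)\}$ and their reflections in the second axis, so $P^\circ$ is cracked. The vertical faces are the three vertices and the edge $P_s$. Each lies in exactly one strut, so $S$ is full. However, $P_t$ meets the edge $P_s$.

Here $\rho_s=(-1,-1,1,-1)$ and $\rho_t=(0,0,-1,-1)$. Five facets of the four-dimensional polytope $Q_S$ pass through $\iota(0,-1)=(0,0,0,1)$, and their normals satisfy
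\[
\rho_s+e_1+e_2=\rho_t+2e_3.
\]
So the corresponding fixed point is singular, and the relation shows that $H_1$ is not Cartier there. This point lies on $X_P$, because $\pi^*(0,2)=\rho_s+\rho_t+e_1+e_2+2e_3$ is interior to its cone.
\end{eg}

\begin{eg}[Smoothness near $X_P$ does not suffice]\label{eg:onlyif}
Let $Z=\PP^1$, $\bar N=\ZZ\times0$, $N_U=0\times\ZZ$ and $b_1=-b_2=(1,0)$. Let $P=\conv\{(0,1),(1,1),(-1,-2)\}$, so that $X_P\cong\PP^2$, and take
\[
P_s=[0,1]\times\{1\},\qquad P_t=\{(-1,-2)\}.
\]
Then $\rho_s=(0,-1,1)$, $\rho_t=(-1,1,-2)$ and $e_1+e_2+2\rho_s+\rho_t=0$. Thus $Y_S=\PP(1,1,2,1)$, with co-ordinates $x_1,x_2,y_s,y_t$. The surface $X_P=\{x_1x_2=y_s\}$ misses the only singular point $(0:0:1:0)$. But $P^\circ$ is not cracked: at the corner $(0,\tfrac12)$ one piece has normals $(1,0)$ and $(-1,-2)$, which span a sublattice of index two. This corner gives the singular point of $Y_S$, and it is not a vertex of $P^\circ$.
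\end{eg}

\begin{eg}[The $L_i$ need not be invertible on all of $Y_S$]\label{eg:cartier}
Let $Z=\PP^1\times\PP^1$ and $N_U=\ZZ$. With $I=[0,1]$, let $P$ be the convex hull of the five struts
\[
(-I)\times0\times0,\quad I\times0\times0,\quad(-I)\times(-I)\times\{-1\},\quad I\times0\times\{1\},\quad0\times I\times0,
\]
which overlap only at the origin. In this order they give the inequalities
\[
a_1\leq1,\qquad a_2\leq1,\qquad a_1+a_3+m\leq1,\qquad a_2-m\leq1,\qquad a_4\leq1.
\]
So $Q_S$ projects onto the cube $\{(a_1,a_2,a_4)\in I^3\}$, with fibre a standard triangle dilated by $2-a_1-a_2$. Its tangent cones are unimodular away from the edge $a_1=a_2=1$. The curve $\Gamma$ given by this edge misses $X_0$, since $a_1a_2=0$ on $\iota(P^\circ)$. By Theorem~\ref{thm:ambient}, $P^\circ$ is cracked and $S$ is strictly full.

In homogeneous co-ordinates, the linear systems $A=\langle x_3,y_3,y_4\rangle$, $\langle x_1\rangle+y_1A$, $\langle x_2\rangle+y_2A$ and $\langle x_4,y_5\rangle$ have no basepoints off $\Gamma$. Hence $S$ is positive. But the normals of the facets through the edge satisfy $\rho_1+\rho_2=\rho_3+\rho_4+e_3$, so $H_2=\{x_3x_4=0\}$ is not Cartier along $\Gamma$.
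\end{eg}

%----------------------------------------------------------------------
\end{document}
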